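\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FP}{\mathsf{FP}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\PM}{\mathsf{PM}}
\newcommand{\PHM}{\mathsf{PHM}}
\newcommand{\PVM}{\mathsf{PVM}}
\newcommand{\UFMAC}{\mathsf{UFMAC}}
\newcommand{\MAR}{\mathrm{MAR}}
\newcommand{\HMAR}{\mathrm{HMAR}}
\newcommand{\VMAR}{\mathrm{VMAR}}
\newcommand{\NOR}{\mathrm{NOR}}
\newcommand{\faff}{f_{\mathrm{aff}}}

\title{The Limits of Tractable Marginalization from First Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

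\begin{document}
\maketitle

\begin{abstract}
A function has tractable marginalization if its sum over any subcube can be
computed in polynomial time. Broadrick, Agarwal, Van den Broeck, and Bl\"aser
showed that, unless $\FP=\SP$, this property does not guarantee uniform
arithmetic circuits for the function's multilinear polynomial. They exhibit a
function $\faff$ whose marginals are easy but whose marginals at a fixed
Hamming weight are $\SP$-hard, and they draw the hardness from a dichotomy
theorem for constraint satisfaction. We give a short proof, for the same
function, that relies only on the Cook--Levin theorem. Three parity equations
per gate turn the satisfying assignments of a boolean circuit into the lightest
models of $\faff$ under suitable evidence. A single modular evaluation of the
multilinear polynomial then counts them. The reduction is parsimonious, and the
circuit lower bound needs no restriction on degree.
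\end{abstract}

\section{Introduction}

Marginalization asks for the total value of a function over all ways of
completing a partial assignment. For a probability distribution this is the
probability of an observation, and for a boolean function it is a model count.
The task is $\SP$-hard in general, but several families of models make it easy,
among them sum-product networks and determinantal point processes
\citep{poon2011,kulesza2012}. These families are easy for a common reason: the
multilinear polynomial of the function has a small arithmetic circuit.

\citet{broadrick2025} formalized such circuits as \emph{uniform finally
multilinear arithmetic circuits} (UFMACs) and proved that they do not account
for all of tractable marginalization, assuming $\FP\neq\SP$. Their main theorem
(Theorem~4.10 there) says that an explicit function $\faff$ with tractable
marginalization becomes $\SP$-hard to marginalize once the sum is restricted to
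one Hamming weight. Its proof takes the hardness from the dichotomy theorem of
\citet{creignou2010}. Two further tools, a circuit transformation and an
analysis of bit lengths, then rule out UFMACs. It is natural to ask how much of
this is necessary. \emph{Can the separation be read off directly from the
definition of $\SP$?}

We show that it can; Table~\ref{tab:main} compares the two proofs. After
recalling why $\faff$ is easy to marginalize (Section~\ref{sec:mar}), we encode
any boolean circuit in the minimum weight models of $\faff$, using a
three-variable form of a gadget of \citet{austrin2014}. This proves the main
theorem (Section~\ref{sec:hmar}). Because the weight in question is the minimum
one, the hard count is the lowest digit of a single value of the multilinear
polynomial. This rules out UFMACs, and indeed all uniform arithmetic circuits
(Section~\ref{sec:vmar}). No lemma of \citet{broadrick2025} is used.

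\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Step & \citet{broadrick2025} & This paper\\
\midrule
Source of hardness & dichotomy for cardinality CSPs & Cook--Levin theorem\\
Extracting the count & network polynomial transformation & one substitution\\
Evaluating a circuit & degree bound, induction on bit length & modular arithmetic\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs that $\faff$ has no UFMAC unless
$\FP=\SP$. The first row alone concerns the hardness of Hamming weight
marginalization.}
\label{tab:main}
\end{table}

\section{Polynomials and Circuits}\label{sec:prelims}

We use the definitions of \citet{broadrick2025}. A function $f$ always stands
for a family of functions $\{0,1\}^N\to\mathbb{Q}$ indexed by the input length
$N$. We write $[n]=\{1,\ldots,n\}$, and $|v|$ is the Hamming weight of a binary
string $v$. A \emph{model} of a boolean function $f$ is a string $v$ with
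$f(v)=1$.

\subsection{Multilinear Polynomials}

The \emph{multilinear polynomial} of $f$ is
\begin{equation}\label{eq:poly}
p(w_1,\ldots,w_N)=\sum_{v\in\{0,1\}^N}f(v)\prod_{i:\,v_i=1}w_i\prod_{i:\,v_i=0}(1-w_i).
\end{equation}
It is the only polynomial that agrees with $f$ on $\{0,1\}^N$ and has degree at
most one in each variable.

\subsection{Uniform Arithmetic Circuits}

An arithmetic circuit builds a polynomial from variables and rational constants
by sums and products. Constants, including any edge weights, are written as
fractions in binary with positive denominators.

\begin{definition}[Uniform Circuits and $\UFMAC$]
A function $f$ \emph{has uniform arithmetic circuits} if some polynomial time
algorithm, given $1^N$, prints an arithmetic circuit $C_N$ for the polynomial
\eqref{eq:poly}. It belongs to $\UFMAC$ if, in addition, the circuits can be
chosen so that all nodes have degree polynomial in $N$ when the constants are
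regarded as variables.
\end{definition}

We will not need the condition on degrees.

\medskip\noindent\textbf{Complexity basics.}
A \emph{NOR circuit} is a boolean circuit with one output node in which every
gate has the form $g=\NOR(a,b)$, so that $g=1$ exactly when $a=b=0$. Here $a$
and $b$ are inputs or earlier gates, and they may coincide. We write $\#B$ for
the number of input assignments that a circuit $B$ accepts. Our only external
result is the circuit form of the Cook--Levin theorem
\citep[Chapters~6 and~17]{arora2009}.

\begin{theorem}[Cook--Levin]\label{thm:cook}
For every $F\in\SP$, a polynomial time algorithm maps each string $\sigma$ to a
NOR circuit $B$ with $\#B=F(\sigma)$.
\end{theorem}

The circuit $B$ is just the verifier for $F$, with $\sigma$ hardwired and the
witness as input, written in the complete basis $\{\NOR\}$.

\section{Tractable Marginalization}\label{sec:mar}

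An \emph{evidence string} is an element $m\in\{0,1,*\}^N$. It selects the
subcube $X_m$ of all $v\in\{0,1\}^N$ with $v_i=m_i$ whenever $m_i\neq *$.

\begin{definition}[$\MAR(f)$ and $\PM$]
The problem $\MAR(f)$ is to compute $\sum_{v\in X_m}f(v)$ given $m$. The class
$\PM$ consists of the functions $f$ for which this takes polynomial time.
\end{definition}

The separating function of \citet{broadrick2025} has $N=2n^3+n$ variables:
$x_i$ for $i\in[n]$, and $y_{ijk}$ and $z_{ijk}$ for $(i,j,k)\in[n]^3$, where
indices may repeat. It is the boolean function with $\faff(x,y,z)=1$ exactly
when
\begin{equation}\label{eq:faff}
y_{ijk}\oplus x_i\oplus x_j\oplus x_k=1
\quad\text{and}\quad
y_{ijk}\oplus z_{ijk}=1
\qquad\text{for all }(i,j,k)\in[n]^3.
\end{equation}
At other input lengths we take it to be zero.

\begin{proposition}\label{prop:pm}
$\faff\in\PM$.
\end{proposition}

\begin{proof}
The equations \eqref{eq:faff} and the evidence form a linear system over
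$\mathrm{GF}(2)$ in $N$ unknowns. Gaussian elimination decides whether it is
consistent and finds its rank $\rho$. The marginal is $2^{N-\rho}$ if it is
consistent and $0$ otherwise.
\end{proof}

\section{Hamming Weight Marginalization}\label{sec:hmar}

We now restrict the sum to strings of one weight.

\begin{definition}[$\HMAR(f)$ and $\PHM$]
The problem $\HMAR(f)$ is to compute $\sum_{v\in X_m,\,|v|=K}f(v)$ given $m$
and $K\in\{0,\ldots,N\}$. The class $\PHM$ consists of the functions $f$ for
which this takes polynomial time.
\end{definition}

\subsection{Separating $\PHM$ from $\PM$ with NOR Circuits}

Two features of $\faff$, built in by its authors, are visible in
\eqref{eq:faff}. First, each $x\in\{0,1\}^n$ extends to exactly one model, and
this model has weight $n^3+|x|$ because $y_{ijk}\neq z_{ijk}$. Second, the
evidence $y_{ijk}=0$ imposes $x_i\oplus x_j\oplus x_k=1$, while $z_{ijk}=0$
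imposes $x_i\oplus x_j\oplus x_k=0$. Evidence made of zeros and stars can
therefore impose any system of such equations on $x$.

The idea of the reduction is that parity can force a block of variables to
contain \emph{at least} one $1$, after which minimum weight forces it to contain
\emph{exactly} one. The position of that $1$ selects a row of a gate's truth
table.

\begin{lemma}\label{lem:main}
Given a NOR circuit $B$, one can compute in polynomial time an evidence string
$m\in\{0,*\}^N$ and an integer $K$ such that every model of $\faff$ in $X_m$
has weight at least $K$, and exactly $\#B$ of them have weight $K$.
\end{lemma}

\begin{proof}
Let $B$ have $r$ inputs, $s$ gates, and output node $o$. Put $n=2r+4s$ and
$K=n^3+r+s$. Split $x_1,\ldots,x_n$ into a block $(u,\bar u)$ for each input
$u$ and a block $(g_{00},g_{01},g_{10},g_{11})$ for each gate $g$. We also
write $g$ for $g_{00}$, so every node of $B$ names a variable. Let $m$ impose
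\begin{equation}\label{eq:io}
o\oplus o\oplus o=1,\qquad u\oplus\bar u\oplus o=0\quad\text{for each input }u,
\end{equation}
and, for each gate $g=\NOR(a,b)$,
\begin{equation}\label{eq:gate}
g_{00}\oplus g_{01}\oplus a=1,\qquad
g_{10}\oplus g_{11}\oplus a=0,\qquad
g_{01}\oplus g_{11}\oplus b=0.
\end{equation}
The equations \eqref{eq:io} say that $o=1$ and $\bar u=1-u$. Adding the first
two equations of \eqref{eq:gate} shows that each gate block has odd weight. So
all $r+s$ blocks contain a $1$. Every model in $X_m$ thus has weight at least
$K$, with equality exactly when each block contains a single $1$.

If the single $1$ in the block of $g$ is $g_{\alpha\beta}$, then
\eqref{eq:gate} reads $a=\alpha$, $a=\alpha$, $b=\beta$. Hence the models of
weight $K$ correspond to the assignments $x$ in which $o=1$, each
$\bar u=1-u$, and each gate block is the indicator vector of its pair $(a,b)$.
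The last condition gives $g=g_{00}=\NOR(a,b)$. Going through the gates in
order, we see that each assignment to the inputs extends in exactly one way to
satisfy the last two conditions, and that the extension has $o=1$ exactly when
$B$ accepts.
\end{proof}

\begin{example}[One Gate]
Let $B$ be a single gate $g=\NOR(a,b)$ on two inputs. Then $g_{00}=o=1$, and
\eqref{eq:gate} forces the block of $g$ to be $(1,a,b,a\oplus b)$. This block
has weight $1$ on the accepted input $a=b=0$ and weight $3$ on the other three
inputs.
\end{example}

The main theorem follows at once.

\begin{theorem}\label{thm:main}
$\HMAR(\faff)$ is $\SP$-hard, even under parsimonious reductions. Hence
$\faff\in\PM\setminus\PHM$ if $\FP\neq\SP$.
\end{theorem}

\begin{proof}
Given $F\in\SP$ and $\sigma$, take $B$ from Theorem~\ref{thm:cook} and $(m,K)$
from Lemma~\ref{lem:main}. Then $F(\sigma)=\#B=\HMAR(\faff)(m,K)$. Membership
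in $\PM$ is Proposition~\ref{prop:pm}.
\end{proof}

\section{Virtual Evidence Marginalization}\label{sec:vmar}

It remains to draw the conclusion about arithmetic circuits.
\citet{broadrick2025} obtain it from general inclusions between their classes.
Lemma~\ref{lem:main} gives it directly, along with the hardness of their third
query.

\begin{definition}[$\VMAR(f)$ and $\PVM$]
The problem $\VMAR(f)$ is to evaluate the multilinear polynomial of $f$ at a
given point of $\mathbb{Q}^N$. The class $\PVM$ consists of the functions $f$
for which this takes polynomial time.
\end{definition}

\begin{theorem}\label{thm:circuits}
If $\FP\neq\SP$, then $\faff\notin\PVM$, and $\faff$ has no uniform arithmetic
circuits. In particular, $\faff\in\PM\setminus\UFMAC$.
\end{theorem}

\begin{proof}
Let $B$ be a NOR circuit with $r$ inputs. Take $(m,K)$ from
Lemma~\ref{lem:main}, and let $m$ have $\ell$ stars. For an integer $q>2^r$,
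let $w$ be $m$ with every star replaced by $q$. By \eqref{eq:poly} and
Lemma~\ref{lem:main}, the multilinear polynomial $p$ of $\faff$ satisfies
\[
p(w)=\sum_{v\in X_m}\faff(v)\,q^{|v|}(1-q)^{\ell-|v|}
\;\equiv\;\#B\cdot q^{K}\pmod{q^{K+1}}.
\]
Since $\#B\le 2^r<q$, we recover $\#B$ by dividing the residue of $p(w)$ by
$q^K$. With $q=2^r+1$, Theorem~\ref{thm:cook} shows that $\VMAR(\faff)$ is
$\SP$-hard.

Now suppose that $\faff$ has uniform arithmetic circuits. Print $C_N$, let $D$
be the product of the denominators of its constants, and choose $q=2^rD+1$.
Every denominator is then invertible modulo $q^{K+1}$, so we can evaluate $C_N$
at $w$, node by node, in the ring $\mathbb{Z}/q^{K+1}\mathbb{Z}$. The modulus
has polynomially many bits. This computes the residue of $p(w)$, and hence
$\#B$, in polynomial time, so $\FP=\SP$.
\end{proof}

Since $\faff$ has $2^n$ models, $2^{-n}\faff$ is a probability distribution.
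Assuming $\FP\neq\SP$, it too has tractable marginalization and no UFMAC.

\section{Related Work and Conclusion}\label{sec:related}

The function $\faff$, the complexity classes, and the separations proved here
are due to \citet{broadrick2025}. So is the use of $y$ and $z$ to select
equations without disturbing the weight. Counting solutions of affine systems
by elimination is classical \citep{creignou1996}. The dichotomy that the
original proof invokes is established through a Galois connection with partial
polymorphisms \citep{creignou2010}. Only one case of it is needed there, but
that case supplies all of the hardness, and Lemma~\ref{lem:main} replaces it.

The ideas behind Lemma~\ref{lem:main} come from coding theory.
\citet{berlekamp1978} already combined parity with a weight bound to force
``exactly one'' in their proof that decoding is $\mathsf{NP}$-complete. The
closest earlier construction is that of \citet[Section~3.1]{austrin2014}, who
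attach four indicator variables to each NAND constraint to show that the
nearest codeword is hard to approximate. The gadget \eqref{eq:gate} is an
adaptation of theirs. We make the gate's output one of the four indicators, use
only three-variable equations, and pair each input with its complement. Every
variable then lies in a block, and the count fits $\faff$ with no intermediate
problem. Counting codewords of a general linear code by weight is also known to
be hard: \citet{vyalyi2003} proves this through quantum circuits, and
\citet{dyer2009} through the hardness of the Ising partition function. The two
devices in Theorem~\ref{thm:circuits} are standard. One reads coefficients from
a value at a large integer, as \citet{vyalyi2003} does, and the other evaluates
a circuit modulo an integer to keep the numbers short \citep{schonhage1979}.

To summarize, the gap between tractable marginalization and arithmetic circuits
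follows from the Cook--Levin theorem, one gadget, and one congruence. The same
argument shows that dropping the degree bound from UFMACs does not close the
gap. It does not decide whether $\PVM$ and $\PHM$ differ, a question raised by
\citet{broadrick2025}, since $\faff$ is hard for both queries.

\begin{thebibliography}{11}

\bibitem[Arora and Barak(2009)]{arora2009}
S.~Arora and B.~Barak.
\emph{Computational Complexity: A Modern Approach}.
Cambridge University Press, 2009.

\bibitem[Austrin and Khot(2014)]{austrin2014}
P.~Austrin and S.~Khot.
A simple deterministic reduction for the gap minimum distance of code problem.
\emph{IEEE Transactions on Information Theory}, 60(10), 2014.
Section numbers refer to arXiv:1010.1481.

\bibitem[Berlekamp et~al.(1978)]{berlekamp1978}
E.~R. Berlekamp, R.~J. McEliece, and H.~C.~A. van Tilborg.
On the inherent intractability of certain coding problems.
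\emph{IEEE Transactions on Information Theory}, 24(3):384--386, 1978.

\bibitem[Broadrick et~al.(2025)]{broadrick2025}
O.~Broadrick, S.~Agarwal, G.~Van den Broeck, and M.~Bl\"aser.
The limits of tractable marginalization.
In \emph{International Conference on Machine Learning}, 2025.
arXiv:2506.12020.

\bibitem[Creignou and Hermann(1996)]{creignou1996}
N.~Creignou and M.~Hermann.
Complexity of generalized satisfiability counting problems.
\emph{Information and Computation}, 125(1):1--12, 1996.

\bibitem[Creignou et~al.(2010)]{creignou2010}
N.~Creignou, H.~Schnoor, and I.~Schnoor.
Nonuniform Boolean constraint satisfaction problems with cardinality constraint.
\emph{ACM Transactions on Computational Logic}, 11(4), 2010.

\bibitem[Dyer et~al.(2009)]{dyer2009}
M.~Dyer, L.~A. Goldberg, and M.~Jerrum.
The complexity of weighted Boolean \#CSP.
\emph{SIAM Journal on Computing}, 38(5):1970--1986, 2009.
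arXiv:0704.3683.

\bibitem[Kulesza and Taskar(2012)]{kulesza2012}
A.~Kulesza and B.~Taskar.
Determinantal point processes for machine learning.
\emph{Foundations and Trends in Machine Learning}, 5(2--3):123--286, 2012.

\bibitem[Poon and Domingos(2011)]{poon2011}
H.~Poon and P.~Domingos.
Sum-product networks: A new deep architecture.
In \emph{Uncertainty in Artificial Intelligence}, 2011.

\bibitem[Sch\"onhage(1979)]{schonhage1979}
A.~Sch\"onhage.
On the power of random access machines.
In \emph{International Colloquium on Automata, Languages and Programming}, 1979.

\bibitem[Vyalyi(2003)]{vyalyi2003}
M.~N. Vyalyi.
Hardness of approximating the weight enumerator of a binary linear code.
arXiv:cs/0304044, 2003.

\end{thebibliography}

\end{document}
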